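# Weighted covering by line-constrained disks in optimal time, and by halfplanes in near-quadratic time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic O(N log N) algorithm for the minimum-weight cover of points by disks of arbitrary radii centred on a line, where N is the input size. This is optimal and settles the question left open by Pedersen and Wang. The same bound holds for lower halfplanes, for line-separable unit disks, and for the corresponding hitting set problems. The best previous bound was O(N^{3/2} log² N).

For arbitrary halfplanes, we improve minimum-weight cover from O(N^{7/2} log² N) to O(N² log N), and minimum-weight hitting set from O(N^{5/2} log² N) to O(N²). We also account for the exponent 2. Weighted halfplane hitting set has a truly subquadratic algorithm if and only if minimum-weight cycle in sparse directed graphs has one, and weighted halfplane cover is at least as hard.

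## 1. Introduction

In a *cover* problem we are given n points and m positively weighted regions, and we want regions of minimum total weight that together contain all the points. In a *hitting set* problem we are given n regions and m positively weighted points, and we want points of minimum total weight that meet every region. Put N = n + m.

Disks are *line-constrained* if their centres lie on a line; their radii and the positions of the points are arbitrary. Unit disks are *line-separable* if a line separates their centres from the points. All regions are closed, and we make no general position assumption. Algorithms run on the real RAM, except in Section 5.

### Previous work

Chan and Grant [CG] solved weighted lower-halfplane cover in O(N⁴) time. Har-Peled and Lee [HL] solved general halfplane cover in O(N⁵) time and hitting set in O(N⁶) time.

Pedersen and Wang [PW] solved weighted line-constrained disk cover in O(N² log N) worst-case time and proved an Ω(N log N) lower bound. They asked whether a faster algorithm exists, or whether the problem is 3SUM-hard. They also obtained O(N⁴ log N) for halfplane cover. Liu and Wang [LW23] matched these upper bounds for hitting set, and later obtained the best known bounds.

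| Weighted problem | Best previous bound | This paper |
|---|---|---|
| Line-constrained disks, cover and hitting set | O(N^{3/2} log² N), see below | **O(N log N)** |
| Lower halfplanes and line-separable unit disks, cover and hitting set | O(N^{3/2} log² N) [LW24] | **O(N log N)** |
| Halfplane cover | O(N^{7/2} log² N) [LW24] | **O(N² log N)** |
| Halfplane hitting set | O(N^{5/2} log² N) [LW25b] | **O(N²)** |

The bounds stated in [PW, LW23] for the first row are at least quadratic in the worst case. However, the lifting (x, y) ↦ (x, x² + y²) turns disks centred on the x-axis into lower halfplanes, so we compare with the bound inherited from [LW24].

Faster algorithms were known without weights. Wang and Xue [WX] obtained O(N log N) for lower-halfplane cover and roughly N^{4/3} for general halfplane cover. Liu and Wang [LW25a] obtained O(N log N) for halfplane hitting set.

### Results

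**Theorem 1.** *Minimum-weight cover and minimum-weight hitting set can be solved deterministically in O(N log N) time for line-constrained disks, for lower halfplanes, and for line-separable unit disks.*

This matches the algebraic decision tree lower bounds for line-constrained disk cover [PW] and lower-halfplane cover [WX].

**Theorem 2.** *Minimum-weight halfplane cover can be solved deterministically in O(N² log N) time.*

In *circle cover* we are given cells in cyclic order and positively weighted arcs (cyclic intervals of cells). We want arcs of minimum total weight covering all cells.

**Theorem 3.** *Minimum-weight halfplane hitting set reduces in O(N log N) time to one circle cover instance of size O(N). It can be solved deterministically in O(N log N + κN) = O(N²) time, where κ is the least number of input points in an input halfplane.*

The corresponding bound in [LW25b] is O(κN^{3/2} log² N).

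For the last theorem, weights are integers and coordinates are rationals, all of O(log N) bits. *Truly subquadratic* means O(N^{2−ε}) time for some fixed ε > 0, on a word RAM with bounded-error randomization.

**Theorem 4.** *Either all or none of the following problems have truly subquadratic algorithms:*

- *(a) minimum-weight cycle in a directed graph with N edges and nonnegative weights;*
- *(b) minimum-weight circle cover;*
- *(c) minimum-weight halfplane hitting set;*
- *(d) minimum-weight halfplane cover, restricted to inputs whose halfplanes do not cover the whole plane.*

We know of no truly subquadratic algorithm for (a); see [LVW] for its role in fine-grained complexity. Such an algorithm would refute the directed *k-Cycle Hypothesis* [AHRVW]. That hypothesis says that no ε > 0 allows k-cycles in N-edge digraphs to be detected in O(N^{2−ε}) time for every fixed k. Under it, the exponents in Theorems 2 and 3 are optimal. Other hypotheses, including 3SUM, APSP and minimum-weight clique, were recently refuted [AV], so we state Theorem 4 as an unconditional equivalence.

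### Ideas and credit

Pedersen and Wang reduce their problem to covering by intervals, with one interval for each maximal run of consecutive points in a disk. There can be quadratically many runs. Wang and Xue showed that, for unweighted lower halfplanes, one run per halfplane suffices, and they locate it using the upper envelope.

To handle weights, we insert the objects in order of weight and compare each with the envelope of the cheaper ones. Every useful run can be charged to an input point or to a change in this envelope, and there are only O(N) of those (Section 2).

For general halfplanes we prove a second structural result (Section 3). There is a list of O(N) pairs (h, q), where h is a halfplane and q ∈ h, with the following property. Unless some optimal cover has at most three members, there are an optimal cover and a listed pair such that h is the only member of the cover containing q. Given that pair, the rest of the problem is solved by Section 2.

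### Tools

A matrix M is *inverse Monge* if, for all i < i′, the difference M[i′, j] − M[i, j] is nondecreasing in j. Its entries may lie in ℝ, or in ℝ² with the lexicographic order. The property is preserved by transposition and by taking submatrices. Matrices are given implicitly, with constant-time access to each entry.

We use three published algorithms.

- **(T1)** [AKMSW] All row or column maxima or minima of an a × b inverse Monge matrix can be found in O(a + b) time.
- **(T2)** [PW, Theorem 1] A minimum-weight cover of O(N) points on a line by O(N) intervals can be found in O(N log N) time.
- **(T3)** [ACL] Circle cover with A arcs can be solved in O(A log A + qA) time if some cell lies in at most q arcs.

In (T3), regard the cells as unit arcs of a circle. An arc containing all cells is a solution by itself and can be handled separately.

## 2. Covering the columns of a Monge matrix

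Let M be an m × n inverse Monge matrix whose rows have nonnegative weights. Row i *covers* column j if M[i, j] ≥ 0. A *run* of row i is a maximal interval of columns covered by i. It inherits the weight of i.

Fix a second ordering of the rows, by nondecreasing weight. The words *cheaper* and *cheapest* refer to this total order. The notation i < i′ always refers to the order in the matrix.

Say that row i *beats* row i′ at column j if (M[i, j], i) is lexicographically larger than (M[i′, j], i′). In that case, if i′ covers j, then so does i. The Monge property gives:

> **(B)** If i < i′, then i beats i′ on a prefix of the columns, and i′ beats i on the complementary suffix.

For a nonempty set T of rows, the *leader* of a column is the row of T that beats all other rows of T there. By (B), the leader is a nondecreasing function of the column. So the columns split into intervals with a common leader, which we call the *blocks* of T. Each row leads at most one block. A column covered by some row of T is covered by its leader.

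Let T_r be the set of rows cheaper than r. Row r *touches* a block of T_r if at least one of the following holds:

- r beats the leader of the block at some column of the block;
- the block is the last one whose leader is less than r, or the first one whose leader is greater than r.

The cheapest row touches nothing.

**Definition.** A pair (r, j) is an *anchor* if

- **(A1)** r is the cheapest row covering j, or
- **(A2)** j is the first or last column of a block of T_r touched by r.

**Lemma 5.** *Let J be a nonempty interval of columns that some single row covers, and let r be the cheapest such row. Then (r, j) is an anchor for some j ∈ J.*

*Proof.* If some j ∈ J is covered by no row of T_r, then (r, j) satisfies (A1). So assume that every column of J is covered by its leader in T_r.

The interval J is not contained in one block, since the leader of that block would be a cheaper row covering J. Hence J contains an end column of every block that it meets. It remains to show that J meets a touched block. There are three cases.

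1. The leaders on J include rows on both sides of r. Then J meets the last block whose leader is less than r.
2. All leaders on J are less than r. Let b be the last column of J and i its leader. If i beat r at b, then by (B) it would beat r throughout J. It would then cover J, contrary to the choice of r. So r beats i at b, and the block containing b is touched.
3. All leaders on J are greater than r. Argue symmetrically with the first column of J. ∎

**Lemma 6.** *There are at most n + 6m anchors, and they can be found in O(N log N) time.*

*Proof.* For (A2), insert the rows from the cheapest onward. Keep the current blocks in a balanced search tree keyed by leader. To insert r, locate r among the leaders and walk to the left, one block at a time.

- If r beats the current leader at the first column of its block, then by (B) it does so on the whole block. Delete the block and continue.
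- Otherwise stop. This leader beats r at that column and at all earlier columns, so no earlier block is touched. Row r takes over a proper, possibly empty, suffix of the current block. Find it by binary search.

Walk to the right symmetrically. The columns taken over, if any, form the block of r.

Every touched block is visited, and all but at most two visited blocks are deleted. An insertion creates at most one block, so at most m blocks are ever deleted. Thus there are at most 3m visits and 6m anchors of type (A2). The time is O(N log N).

There are at most n anchors of type (A1). To find them, first use (T1) to discard the columns that no row covers. Then recurse on pairs (R, C), where C is the set of columns whose cheapest covering row lies in R. Split R into its cheaper half R₁ and the rest R₂, and compute the column maxima of M[R₁, C] by (T1). Columns with a nonnegative maximum go with R₁, and the others go with R₂. Keep all lists in matrix order. Each of the O(log N) levels of the recursion costs O(N). ∎

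**Lemma 7.** *Given O(N) pairs (r, j), we can find for each of them the first column j′ ≥ j not covered by r, if there is one, in O(N log N) total time. The same holds for the last uncovered column j′ ≤ j.*

*Proof.* Sort the queries by row, and build a balanced binary tree on the columns. A *test* asks whether a given row covers all columns below a given node.

A batch of O(N) tests at one level of the tree takes O(N) time. Distribute the tests to their nodes, preserving row order. At each node, apply (T1) to find the row minima of the submatrix formed by its tested rows and its columns.

The interval [j, n] is the disjoint union of the column sets of some nodes, at most two per level. Test all these nodes, level by level. If all pass, there is no uncovered column. Otherwise descend from the leftmost failing node: move to the left child if it fails, and to the right child if not. Synchronize the descents of all queries by level. This uses O(log N) batches in total. The other direction is symmetric. ∎

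**Theorem 8.** *In O(N log N) time one can find a minimum-weight set of rows covering all columns of an inverse Monge matrix, or report that none exists.*

*Proof.* For every anchor (r, j) such that r covers j, compute the run of r containing j. By Lemmas 6 and 7, this gives at most n + 6m runs in O(N log N) time. Use (T2) to find a minimum-weight cover of the columns by these runs.

A cover by runs gives a cover by rows of no larger weight. Conversely, let S be a cover by rows. Each block of S is covered by its leader. By Lemma 5, the block lies in a computed run whose weight is at most the leader's. Distinct blocks have distinct leaders, so these runs form a cover of weight at most that of S. ∎

### Proof of Theorem 1

Sort the points (x_j, y_j) by x-coordinate. In each case we give an inverse Monge matrix M such that region i contains point j exactly when M[i, j] ≥ 0. Theorem 8 applied to M then solves the cover problem. Applied to the transpose, it solves the hitting set problem.

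*Lower halfplanes* y ≤ a_i x + b_i. Sort them by a_i and put

M[i, j] = a_i x_j + b_i − y_j.

*Disks with centre (c_i, 0) and radius ρ_i.* Sort them by c_i and put

M[i, j] = ρ_i² − (x_j − c_i)² − y_j².

This is 2c_i x_j plus terms that depend on only one index, so M is inverse Monge.

*Unit disks with centre (c_i, d_i), where d_i ≤ 0 ≤ y_j.* Sort them by c_i. Define a function g with values in lexicographically ordered ℝ² by

g(t) = (0, √(1 − t²)) for |t| ≤ 1, and g(t) = (1 − |t|, 0) for |t| ≥ 1.

Put M[i, j] = g(x_j − c_i) + (0, d_i − y_j). Since y_j − d_i ≥ 0, this is at least (0, 0) exactly when the disk contains the point.

The Monge property follows from the inequality

g(t + δ) − g(t) ≥ g(t′ + δ) − g(t′) for t < t′ and δ > 0.

The first coordinate of g is concave, so it satisfies this inequality. If it gives equality, it is affine on [t, t′ + δ], so this interval has neither 1 nor −1 in its interior. The second coordinate is then concave on the interval and also satisfies the inequality. ∎

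## 3. Halfplane cover

Let P be the point set and H the set of halfplanes. Assume that a cover exists. We first solve two restricted problems.

**Lemma 9.** *Let h ∈ H, and let q be any point of h. In O(N log N) time we can find a minimum-weight cover among those in which h is the unique member containing q, or report that there is none.*

*Proof.* Choose affine coordinates in which q is the origin and h = {y ≤ d}. Then d ≥ 0, so every point (x, y) of P ∖ h has y > 0.

A halfplane that avoids q can be written as ax + by ≥ 1. It contains such a point exactly when

a·(x/y) + b − 1/y ≥ 0.

Sort these halfplanes by a, and sort the points of P ∖ h by x/y. The left-hand sides form an inverse Monge matrix. Apply Theorem 8 and add h. ∎

**Lemma 10.** *If some optimal cover has at most three members, an optimal cover can be found in O(N² log N) time.*

*Proof.* Choose coordinates in which no boundary line is vertical. Any nonempty set of at most three halfplanes has a member whose removal leaves only lower halfplanes or only upper halfplanes. For each h ∈ H, use Theorem 1 to cover P ∖ h optimally by lower halfplanes, and again by upper halfplanes. Add h, and keep the best cover found. ∎

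### A linear number of witnesses

Add to H three halfplanes of weight zero whose complements intersect in an open triangle containing P. They cover no point of P. Number the halfplanes h₁, …, h_m by nondecreasing weight, with these three first. For t ≥ 3, put

K_t = ℝ² ∖ (h₁ ∪ … ∪ h_t).

This set is either empty or a bounded open convex polygon.

Let t ≥ 4, and identify the boundary line L of h_t with ℝ. Each earlier halfplane meets L in the empty set, in all of L, in a ray (−∞, a], or in a ray [b, ∞). Both kinds of ray occur, because K₃ is a triangle. Let α_t be the largest such a, and β_t the smallest such b.

**Definition.** For t ≥ 4, the pair (h_t, q) is a *witness* if

- **(W1)** q ∈ P ∩ h_t ∩ K_{t−1}, or
- **(W2)** q is α_t or β_t, or
- **(W3)** q is a vertex of K_{t−1} in the interior of h_t.

There are at most n witnesses of type (W1) and 2m of type (W2). A vertex counted in (W3) is not a vertex of any later polygon, and each halfplane creates at most two new vertices. So there are at most 2m witnesses of type (W3). All witnesses can be found directly in O(N²) time.

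Among the minimum-weight covers, let S be one with the smallest sum of indices.

**Lemma 11.** *Suppose |S| ≥ 4, and let h = h_t be the earliest member of S. Then there is a witness (h, q) such that no other member of S contains q.*

*Proof.* The choice of S gives an exchange principle:

> **(E)** If S′ is a cover and there is an injection S′ → S that never decreases the index, then S′ = S.

Indeed, such an S′ weighs no more than S, and it has a smaller index sum unless it equals S.

In particular, no proper subset of S is a cover. So each member of S has a *private point*: a point of P that lies in it and in no other member. It follows that t ≥ 4.

Let L be the boundary line of h, and write K = K_{t−1}, α = α_t and β = β_t. Let U be the complement of the union of S ∖ {h}. It is open and convex. Put

Π = U ∩ h, e = U ∩ L, Q = P ∩ Π.

Suppose, for a contradiction, that no witness (h, q) has q ∈ Π. Below, *earlier* means earlier than h.

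**Step 1. For every earlier halfplane g, both Q ∖ g and e ∖ g are nonempty.**

If g contained Q, we could replace h by g, contradicting (E). So there is a point q ∈ Q ∖ g.

Next, S ∪ {g} does not cover the plane. Otherwise, by Helly's theorem, a subfamily S′ of at most three halfplanes would cover the plane. Map the members of S′ ∩ S to themselves, and map g, if it is in S′, to any member of S ∖ S′. This contradicts (E), because |S′| < |S|.

Take a point u outside all members of S ∪ {g}. The segment qu lies in the convex set U ∖ g. It starts in h and ends outside h, so it meets L. The point where it does so lies in e ∖ g.

**Step 2. We have e ⊆ (α, β) = K ∩ L.**

By Step 1, the interval e is not contained in (−∞, α]. It does not contain α, because (h, α) is a witness. So e lies to the right of α. Likewise it lies to the left of β. By Step 1 again, no earlier halfplane contains L. Hence K ∩ L = (α, β).

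Thus e is a nonempty bounded open interval (a, b). By the definition of e, there are g₁, g₂ ∈ S ∖ {h} with

g₁ ∩ L = (−∞, a] and g₂ ∩ L = [b, ∞).

In particular, α ∈ g₁ and β ∈ g₂.

**Step 3. We have Π = h ∖ (g₁ ∪ g₂).**

Suppose that a point x ∈ h ∖ (g₁ ∪ g₂) lies in some g ∈ S ∖ {h, g₁, g₂}. Let p be a private point of g. The segment xp lies in g and avoids g₁ and g₂. It meets L, since x ∈ h and p ∉ h. This gives a point of g in (a, b) = e, contrary to the definition of e. The reverse inclusion is immediate.

**Step 4. Some point of Q lies in K.**

The line L passes through the bounded open polygon K. So the part of the boundary of K in h is a polygonal path

α = z₀, z₁, …, z_k = β, with k ≥ 2.

Its inner vertices give witnesses of type (W3), so they are not in Π. By Step 3, they lie in g₁ ∪ g₂. Since z₀ ∈ g₁ and z_k ∈ g₂, there is an i with z_i ∈ g₁ and z_{i+1} ∈ g₂. Let g be an earlier halfplane whose boundary contains the segment z_i z_{i+1}.

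Let T be the convex hull of α, z_i, z_{i+1} and β. It is a nondegenerate triangle or quadrilateral in h, and its interior lies in K. Apart from the side αβ, its boundary consists of the segments

αz_i ⊆ g₁, z_i z_{i+1} ⊆ g, z_{i+1}β ⊆ g₂.

By Step 1, choose q ∈ Q ∖ g and s ∈ e ∖ g. If q ∈ L, then q ∈ e ⊆ K.

Otherwise, the segment from s to q starts in the relative interior of the side αβ and enters the interior of T. It never returns to L. It also avoids g₁, g₂ and g, because both its endpoints do. So it cannot leave the interior of T, and again q ∈ K.

Now (h, q) is a witness of type (W1) with q ∈ Π. This is the desired contradiction. ∎

### Proof of Theorem 2

Run the algorithm of Lemma 10. Then run the algorithm of Lemma 9 for each of the O(N) witnesses. Return the lightest cover found, discarding the three added halfplanes if present.

If |S| ≤ 3, the first computation finds an optimum. If |S| ≥ 4, Lemma 11 shows that S is feasible for one of the calls to Lemma 9. The total time is O(N² log N). ∎

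## 4. Halfplane hitting set

Liu and Wang [LW25a, LW25b] relate this problem to circle cover by ordering the halfplanes by their normals. In the weighted case, their instance can have quadratically many arcs. Anchors reduce this number to O(N).

### Proof of Theorem 3

Among coincident points keep only a cheapest one. Choose coordinates in which no boundary line is vertical. List the upper halfplanes y ≥ ax + b by increasing a, and then the lower halfplanes y ≤ ax + b by increasing a. This is the cyclic order of their inward normals. The halfplanes will be the cells of the circle, and we call the two lists its *halves*.

Each nonempty half gives an inverse Monge matrix whose rows are the weighted points (x, y):

- For the upper half, use the entries y − ax − b, with the points sorted by decreasing x.
- For the lower half, use the entries ax + b − y, with the points sorted by increasing x.

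Take the anchors of both matrices. Add all pairs (p, h) in which p is any input point and h is the first or last cell of a half. This gives O(N) pairs.

For each such pair with p ∈ h, form the maximal arc through h whose halfplanes all contain p. Give it the weight of p. To extend an arc in one direction we need at most three queries of Lemma 7: one for the rest of its own half, one for the other half, and one for its own half again. So all arcs are found in O(N log N) time.

*Claim.* If all halfplanes of a nonempty cyclic interval J contain p, then J lies in a computed arc whose weight is at most that of p.

If J contains an end cell of a half, use the arc of p through that cell. Otherwise J is an interval within one half, and Lemma 5 applies. This proves the claim.

A cover by computed arcs gives a hitting set of no larger weight. Conversely, let X be a hitting set. Assign each halfplane to the point of X that is extreme in the direction of its inward normal. Break ties by rotating the normal infinitesimally counterclockwise. The assigned point lies in the halfplane, since some point of X does.

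The directions in which a given point is extreme form an arc. So each point of X receives a cyclic interval of cells, possibly empty. By the claim, there is a cover by computed arcs of weight at most that of X. This proves the reduction.

Finally, remove duplicate arcs. Each point then contributes at most one arc through any given cell, so some cell lies in at most κ arcs. Apply (T3). ∎

## 5. Equivalence with shortest directed cycles

We prove Theorem 4 by a cycle of implications. Here "(a) ⇒ (b)" means that a truly subquadratic algorithm for (a) gives one for (b). Error probabilities are reduced by repetition, at a logarithmic cost.

### (a) ⇒ (b)

Handle arcs that contain all cells separately. Build a balanced binary tree whose leaves are the cells. Direct its edges towards the root and give them weight zero.

Each arc A is the disjoint union of the leaf sets of O(log N) nodes. Create a vertex v_A, with an edge of weight w(A) from each of these nodes to v_A. Add an edge of weight zero from v_A to the cell immediately after A. The graph has O(N log N) edges.

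A directed cycle visits arc vertices v_{A₁}, …, v_{A_k} in cyclic order, where A_{i+1} contains the cell immediately after A_i. The union of these arcs is nonempty and closed under taking the next cell. So it is the whole circle, and the arcs form a cover with the same weight as the cycle.

Conversely, take a cover and delete the vertices of all other arcs. From each remaining arc vertex there is a path to another one. So there is a simple directed cycle, and its weight is at most that of the cover.

### (b) ⇒ (c)

This is the reduction in Theorem 3.

### (c) ⇒ (d)

Intersect the complements of the halfplanes in O(N log N) time, and take an uncovered point as the origin. If it belongs to P, there is no cover.

Otherwise, write each halfplane as {z : ⟨u, z⟩ ≥ 1} and replace it by the point u, with the same weight. Replace each p ∈ P by the halfplane {u : ⟨u, p⟩ ≥ 1}. Covers become hitting sets.

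### (d) ⇒ (a)

A *layered graph* has k layers, each a copy of {0, …, ν − 1}, and its edges go from layer t to layer t + 1 modulo k. A *round* is a directed cycle with exactly k edges.

The next lemma forces an exact tiling by charging each set for its size. Chan, He and Yu [CHY] use weights of this kind for covering by rectangles.

**Lemma 12.** *Consider a layered graph with k ≥ 8 and nonnegative integer edge weights. Finding a minimum-weight round reduces in linear time to an instance of (d) with kν points and one halfplane per edge.*

*Proof.* Identify vertex u of layer t with cell tν + u on a circle of kν cells. Let B be one more than the sum of all edge weights.

For an edge of weight c from u in layer t to v in the next layer, create the arc

{tν + u, …, (t + 1)ν + v − 1} modulo kν.

It starts at the tail of the edge and ends just before the head. It has ν + v − u ≥ 1 cells. Give it weight B(ν + v − u) + c.

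A round of weight C gives a partition of the circle, of weight Bkν + C < B(kν + 1).

Conversely, the arcs of a cover of weight less than B(kν + 1) have total size at most kν. So they partition the circle, and their edges form a directed cycle. The sizes ν + v − u telescope to ν times the number of edges, so this cycle is a round. Hence the optimal cover determines whether a round exists and, if so, gives one of minimum weight.

Now represent cell j by the point (j, j²), for 0 ≤ j < kν. The halfplane

y − (a + b)x + ab ≤ 0

contains exactly the cells a, …, b. The halfplane y − (a + b)x + ab ≥ 1 contains exactly the other cells. So every arc is realized by a halfplane.

It remains to exhibit an uncovered point. The first cells of layers 0, 2, 4 and 6 form a convex quadrilateral. Each arc lies within two consecutive layers, so each halfplane contains at most one of its corners. Each halfplane therefore misses both ends of one diagonal, and hence misses the intersection point of the diagonals. ∎

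Suppose that (d) can be solved in O(N^{2−ε}) time, where 0 < ε ≤ 1. Let G be a digraph with N edges and no isolated vertices, and put ℓ = ⌈N^{ε/4}⌉. We use the standard split into cycles with few edges and cycles with many edges.

*At most ℓ edges.* For each s ≤ ℓ, form a layered graph from s copies of the edge set of G, followed by seven identity matchings of weight zero. Its rounds correspond to the closed walks of G with s edges. Every such walk contains a cycle of no larger weight. By Lemma 12, all these instances are solved in time

O(ℓ · (ℓN)^{2−ε}) = O(N^{2−ε/4}).

*More than ℓ edges.* A random sample of O((N/ℓ) log N) vertices meets any fixed such cycle with high probability. Dijkstra's algorithm finds a shortest cycle through each sampled vertex in O(N log N) time. The total is O(N^{2−ε/4} log² N).

The lightest cycle found is optimal with high probability. All numbers in the four reductions have O(log N) bits. This proves Theorem 4. ∎

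**Corollary 13.** *Under the directed k-Cycle Hypothesis, neither weighted halfplane cover nor weighted halfplane hitting set has a truly subquadratic algorithm.*

*Proof.* By Theorem 4, either algorithm would solve (a) in O(N^{2−ε}) time for some ε > 0. To detect a k-cycle, use colour coding [AYZ]. Colour the vertices at random with the residues modulo k, and keep only the edges that go from a colour t to the colour t + 1.

A fixed k-cycle survives with probability at least k^{−k}. All remaining cycles have length divisible by k, so a k-cycle survives exactly when the shortest cycle has length k. This detects k-cycles in O(N^{2−ε}) time for every fixed k, with ε independent of k. ∎

Theorem 4 shows that unrestricted halfplane cover is at least as hard as (a). We have not proved the converse for inputs whose halfplanes cover the whole plane.
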